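\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\etal}{\textit{et al.}}
\newcommand{\defined}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\lt}{\tilde{\lambda}}
\newcommand{\blt}{\tilde{\boldsymbol{\lambda}}}
\newcommand{\Pxy}{P_{X,Y}}

\title{A short proof of the principal inertia bound\\ on estimation error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calmon, Varia, M\'edard, Christiansen, Duffy and Tessaro proved a Fano-type
lower bound on the probability of error in estimating $X$ from $Y$, expressed
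through the distribution of $X$ and the principal inertias of $(X,Y)$. We give a
short proof of the full bound. A shift of one eigenvalue and a standard trace
inequality show that the principal inertias control the variance of the
posterior distribution of $X$. Jensen's inequality then shows that this variance
controls the probability of a correct guess. The data processing inequality, the
interlacing theorem and the two duality arguments of the original proof are not
needed.
\end{abstract}

\section{Introduction}

Suppose that a hidden random variable $X$ must be guessed from an observation
$Y$. How often is the guess wrong? If $X$ is a secret and $Y$ is what a system
leaks about it, a lower bound on the error probability is a guarantee against
every adversary. Such a bound is most useful when it requires only a few
statistics of the joint distribution. Fano's inequality, for instance, uses the
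conditional entropy.

Calmon \etal\ \cite[Theorem~3]{bounds} obtained a bound that uses the marginal
distribution of $X$ and the \emph{principal inertias} of $(X,Y)$, a sequence of
eigenvalues whose largest member is the squared maximal correlation. The bound
involves a free threshold, a cut-off index, and a weighted sum of inertias whose
subscripts slip by one at the cut-off. In \cite{bounds}, these features emerge
from the solution of several optimization problems.

In this paper, we prove the same theorem without solving an optimization
problem. The proof consists of two lemmas of a few lines each. The first bounds
the variance of the posterior distribution, and accounts for the slip in the
subscripts. The second converts this variance into an error probability, and
accounts for the threshold.

Section~\ref{sec:overview} fixes notation, outlines the argument and reviews
earlier work. Section~\ref{sec:variance} proves the variance bound.
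Section~\ref{sec:error} proves the second lemma and the theorem, and derives its
usual corollaries. Section~\ref{sec:conclusion} closes with some remarks. The
appendix contains a proof of the trace inequality.

\section{Overview of the result and related work}
\label{sec:overview}

\subsection{Notation}

The supports of $X$ and $Y$ are $\{1,\dots,m\}$, with $m\geq 2$, and
$\{1,\dots,n\}$. We write $p_i\defined p_X(i)$ and
$\bp\defined(p_1,\dots,p_m)^T$, and label the outcomes so that
$p_1\geq\dots\geq p_m>0$. The joint distribution is stored in the $m\times n$
matrix $\Pxy$, and the marginals in the diagonal matrices $D_X$ and $D_Y$. The
norm $\|\cdot\|$ is Euclidean, and $[x]^+\defined\max\{x,0\}$.

The \emph{posterior} is the random vector $\bpi$ with entries
$\pi_i\defined\Pr\{X=i\mid Y\}$. Its mean is $\bp$, and its total variance is
\begin{equation}
  V\defined\E\|\bpi-\bp\|^2=\E\|\bpi\|^2-\|\bp\|^2 .
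  \label{eq:V}
\end{equation}
An estimator is any $\hat X$, possibly randomized, such that
$X\to Y\to\hat X$ is a Markov chain. Its error probability is
$P_e\defined\Pr\{\hat X\neq X\}$.

\subsection{Overview of the proof}

The bound of \cite{bounds}, stated in full as Theorem~\ref{thm:main}, has the
form
\begin{equation*}
  P_e\geq 1-\beta-\sqrt{f_0^*+\textstyle\sum_{i}\left([p_i-\beta]^+\right)^2},
\end{equation*}
where $f_0^*$ is linear in the inertias. We show that $V\leq f_0^*$, and that the
bound holds with $V$ in place of $f_0^*$.

\subsubsection{From the inertias to the variance}
After normalization, the second moment matrix of $\bpi$ has the inertias as
eigenvalues, together with a trivial eigenvalue $1$. We lower the trivial
eigenvalue until it coincides with the $k$-th inertia, and compare the diagonal
of the new matrix with its spectrum (Lemma~\ref{lem:variance}). The $k$-th
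inertia now occurs twice, so all later subscripts slip by one.

\subsubsection{From the variance to the error}
If no entry of a vector $\bc$ exceeds $\beta$, then no entry of $\bpi$ exceeds
$\beta+\|\bpi-\bc\|$. We take the closest such $\bc$ to $\bp$ and average
(Lemma~\ref{lem:error}).

\subsection{Background}

Principal inertias go back to Hirschfeld \cite{hirschfeld}, Gebelein
\cite{gebelein} and R\'enyi \cite{renyi}, and take their name from
correspondence analysis \cite{greenacre}.

The proof in \cite[Appendix~A]{bounds} works with the pair $(X,\hat X)$. It
expands the probability of a correct guess through a singular value
decomposition, and applies the Cauchy--Schwarz inequality twice. It then uses
von Neumann's trace inequality, a data processing inequality for the inertias,
and Cauchy's interlacing theorem to reach a linear program. This program is
dualized, a nonlinear program over the distribution of $\hat X$ is dualized as
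well, and a separate lemma optimizes the first multiplier. The theorem reappears
in \cite[Theorem~6]{pic}, and we know of no essentially different proof of the
full statement. Li and El Gamal \cite{li} extend its consequence for maximal
correlation, and Guntuboyina \cite{guntuboyina} gives related bounds in terms of
$f$-divergences.

Our argument keeps the trace inequality and follows the same division of labor
as \cite{bounds}. The sum bounded there by linear programming is the variance
$V$ for the pair $(X,\hat X)$, and the two multipliers found there are our
shifted eigenvalue and our threshold. Moving one eigenvalue by a rank-one term
is the familiar deflation device of Hotelling \cite{hotelling}.

Lemma~\ref{lem:error} also has close relatives. For $\beta=0$ it is Devijver's
bound $P_e\geq1-\sqrt{\E\|\bpi\|^2}$ \cite{devijver}. Free thresholds and second
moments are standard tools for bounding an expected maximum
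\cite{lai,aven,bertsimas}. Sakai \cite{sakai} uses majorization to obtain sharp
Fano-type inequalities for a fixed marginal and a symmetric concave function of
the posterior, of which $1-\|\bpi\|^2$ is an example. We therefore do not claim
the trade-off between $V$ and $P_e$ as new. Our contribution is the direct
derivation of the bound of \cite{bounds}.

\section{A variance bound based on principal inertias}
\label{sec:variance}

Let $Q\defined D_X^{-1/2}\Pxy D_Y^{-1/2}$, and let $\bu$ be the unit vector with
entries $\sqrt{p_i}$. Since
$\E[\pi_i\pi_j]=\sum_y p_{X,Y}(i,y)\,p_{X,Y}(j,y)/p_Y(y)$, we have
\begin{equation}
  QQ^T=D_X^{-1/2}\,\E[\bpi\bpi^T]\,D_X^{-1/2}.
  \label{eq:moment}
\end{equation}
The entries of $\bpi$ sum to $1$, so $QQ^T\bu=D_X^{-1/2}\,\E[\bpi]=\bu$.

\begin{defn}
The \emph{principal inertias} $\lt_1\geq\dots\geq\lt_{m-1}\geq0$ of $\Pxy$ are
the eigenvalues of $QQ^T$ on the orthogonal complement of $\bu$. We put
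$\lt_m\defined0$ and $\blt\defined(\lt_1,\dots,\lt_m)$.
\end{defn}

These are the squared nontrivial singular values of $Q$, padded with zeros as in
\cite[Appendix~A]{bounds}. At most $d\defined\min\{m,n\}-1$ of them are nonzero.
The maximal correlation is $\rho=\lt_1^{1/2}$, and the $\chi^2$-statistic is
$\sum_i\lt_i$.

We need one fact about matrices. If $N$ is real and symmetric, with eigenvalues
$\nu_1\geq\dots\geq\nu_m$, then
\begin{equation}
  \sum_{i=1}^m p_iN_{ii}\leq\sum_{i=1}^m p_i\nu_i .
  \label{eq:trace}
\end{equation}
This form of von Neumann's trace inequality is proved in the appendix.

\begin{lem}
\label{lem:variance}
For every $k\in\{1,\dots,m\}$,
\begin{equation*}
  V\leq\sum_{i=1}^{k}\lt_ip_i+\sum_{i=k+1}^{m}\lt_{i-1}p_i-\lt_k\|\bp\|^2 .
\end{equation*}
\end{lem}

\begin{proof}
Let
\begin{equation*}
  N\defined QQ^T-(1-\lt_k)\,\bu\bu^T .
\end{equation*}
This changes the eigenvalue of $\bu$ from $1$ to $\lt_k$ and leaves the other
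eigenvalues as they were. Hence the $i$-th largest eigenvalue of $N$ is $\lt_i$
for $i\leq k$, and $\lt_{i-1}$ for $i>k$. By \eqref{eq:moment} and \eqref{eq:V},
\begin{equation*}
  \sum_{i=1}^m p_iN_{ii}=\E\|\bpi\|^2-(1-\lt_k)\|\bp\|^2=V+\lt_k\|\bp\|^2 .
\end{equation*}
Now apply \eqref{eq:trace}.
\end{proof}

\section{The lower bound for the error probability}
\label{sec:error}

The next lemma turns a bound on $V$ into a bound on $P_e$.

\begin{lem}
\label{lem:error}
For every estimator and every real $\beta$,
\begin{equation*}
  1-P_e\leq\beta+\sqrt{V+\textstyle\sum_{i=1}^m\left([p_i-\beta]^+\right)^2}.
\end{equation*}
\end{lem}

\begin{proof}
Let $c_i\defined\min\{p_i,\beta\}$. Given $Y$, the estimator is correct with
probability at most
\begin{equation*}
  \max_i\pi_i\leq\beta+\max_i(\pi_i-c_i)\leq\beta+\|\bpi-\bc\| .
\end{equation*}
Averaging, and using Jensen's inequality and $\E[\bpi]=\bp$,
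\begin{equation*}
  1-P_e\leq\beta+\sqrt{\E\|\bpi-\bc\|^2}=\beta+\sqrt{V+\|\bp-\bc\|^2}.
\end{equation*}
Finally, $p_i-c_i=[p_i-\beta]^+$.
\end{proof}

We can now prove the theorem of Calmon \etal\ A vector $\bl$ of upper bounds on
the inertias is padded with zeros to length $m$, as $\blt$ was.

\begin{thm}[{\cite[Theorem~3]{bounds}}]
\label{thm:main}
Let $X$ have distribution $\bp$, and suppose that the principal inertias of
$\Pxy$ satisfy $\lt_i\leq\lambda_i$ for all $i$. Define
\begin{align*}
  k^*&\defined\max\left\{k: p_k\geq\|\bp\|^2\right\},\\
  f_0^*(\bp,\bl)&\defined\sum_{i=1}^{k^*}\lambda_ip_i
     +\sum_{i=k^*+1}^{m}\lambda_{i-1}p_i-\lambda_{k^*}\|\bp\|^2,\\
  U_0(\beta,\bp,\bl)&\defined\beta+
     \sqrt{f_0^*(\bp,\bl)+\textstyle\sum_{i=1}^m\left([p_i-\beta]^+\right)^2}.
\end{align*}
Then every estimator satisfies $P_e\geq1-U_0(\beta,\bp,\bl)$ for all real
$\beta$. In particular,
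\begin{equation*}
  P_e\geq1-\min_{0\leq\beta\leq p_2}U_0(\beta,\bp,\bl).
\end{equation*}
\end{thm}

\begin{proof}
The index $k^*$ exists because $\|\bp\|^2\leq p_1$. Since
$p_{k^*}\geq\|\bp\|^2$, every $\lambda_i$ has a nonnegative coefficient in
$f_0^*$. Lemma~\ref{lem:variance} with $k=k^*$ thus gives
$V\leq f_0^*(\bp,\blt)\leq f_0^*(\bp,\bl)$. Substitute this in
Lemma~\ref{lem:error}.
\end{proof}

\begin{remark}
The proof does not need $k^*$ to be the best index, but it is. Passing from $k$
to $k+1$ changes the bound of Lemma~\ref{lem:variance} by
$(\lt_{k+1}-\lt_k)(p_{k+1}-\|\bp\|^2)$. This is nonpositive for $k<k^*$ and
nonnegative for $k\geq k^*$.
\end{remark}

Two special cases from \cite{bounds} follow by substitution.

\begin{cor}
If $X$ is uniform, then
\begin{equation*}
  P_e\geq1-\frac1m-\frac{\sqrt{(m-1)\chi^2}}{m}.
\end{equation*}
\end{cor}

\begin{proof}
Here $k^*=m$ and $f_0^*(\bp,\blt)=\chi^2/m$. Take
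$\beta=\bigl(1-\sqrt{\chi^2/(m-1)}\bigr)/m$.
\end{proof}

\begin{cor}
If $(X,Y)$ has maximal correlation $\rho$, then
\begin{equation*}
  P_e\geq1-p_1-\rho\sqrt{1-\|\bp\|^2}.
\end{equation*}
\end{cor}

\begin{proof}
Take $\lambda_1=\dots=\lambda_{m-1}=\rho^2$, so that
$f_0^*=\rho^2(1-\|\bp\|^2)$, and take $\beta=p_1$.
\end{proof}

\begin{remark}
\label{rem:sharp}
Equality is possible in Lemma~\ref{lem:error} for every $\bp$ and every
$\beta\in[0,p_1)$. Let $t\defined\sum_i[p_i-\beta]^+$, let $Y=j$ with
probability $[p_j-\beta]^+/t$, and let $X$ have conditional distribution
$\bpi=\bc+t\,\mathbf{e}_Y$, where $\mathbf{e}_j$ is the $j$-th coordinate
vector. Then $X$ has distribution $\bp$, and we always have $\pi_Y=\beta+t$ and
$\|\bpi-\bc\|=t$. Every step of the proof is therefore an equality for
$\hat X=Y$. This is Erokhin's test channel for Hamming distortion
\cite{erokhin}.
\end{remark}

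\section{Concluding remarks}
\label{sec:conclusion}

The principal inertias enter the bound of Calmon \etal\ only through the
variance of the posterior. Once this is seen, the theorem follows from one
trace inequality and Jensen's inequality. The finiteness of the support of $Y$
plays no part: with the right side of \eqref{eq:moment} in place of $QQ^T$, the
proof applies to an arbitrary observation.

Remark~\ref{rem:sharp} shows that Lemma~\ref{lem:error} cannot be improved in
terms of $\bp$ and $V$ alone. Lemma~\ref{lem:variance}, on the other hand, makes
no use of the nonnegativity of the entries of $\E[\bpi\bpi^T]$. It would be
interesting to know how much this constraint can improve the theorem.

\appendix[Proof of the trace inequality]

We recall the textbook proof of \eqref{eq:trace}, which passes through Schur's
theorem that the eigenvalues of a symmetric matrix majorize its diagonal
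\cite{horn}. Write $N=W\,\mathrm{diag}(\nu_1,\dots,\nu_m)\,W^T$ with $W$
orthogonal. Fix $r\in\{1,\dots,m\}$. The numbers
$t_j\defined\sum_{i\leq r}W_{ij}^2$ lie in $[0,1]$ and sum to $r$, so
\begin{align*}
  \sum_{i\leq r}N_{ii}=\sum_{j=1}^m\nu_jt_j
  &=r\nu_r+\sum_{j=1}^m(\nu_j-\nu_r)t_j\\
  &\leq r\nu_r+\sum_{j\leq r}(\nu_j-\nu_r)=\sum_{j\leq r}\nu_j .
\end{align*}
Multiplying by $p_r-p_{r+1}\geq0$, where $p_{m+1}\defined0$, and summing over
$r$ gives \eqref{eq:trace}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{bounds}
F.~P. Calmon, M.~Varia, M.~M\'edard, M.~M. Christiansen, K.~R. Duffy, and
S.~Tessaro, ``Bounds on inference,'' in \emph{Proc. 51st Allerton Conf.
Commun., Control, Comput.}, 2013, arXiv:1310.1512.

\bibitem{hirschfeld}
H.~O. Hirschfeld, ``A connection between correlation and contingency,''
\emph{Proc. Cambridge Philos. Soc.}, vol.~31, 1935.

\bibitem{gebelein}
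H.~Gebelein, ``Das statistische Problem der Korrelation als Variations- und
Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung,''
\emph{Z. Angew. Math. Mech.}, vol.~21, 1941.

\bibitem{renyi}
A.~R\'enyi, ``On measures of dependence,'' \emph{Acta Math. Acad. Sci.
Hungar.}, vol.~10, 1959.

\bibitem{greenacre}
M.~J. Greenacre, \emph{Theory and Applications of Correspondence Analysis}.
Academic Press, 1984.

\bibitem{pic}
F.~P. Calmon, A.~Makhdoumi, M.~M\'edard, M.~Varia, M.~Christiansen, and K.~R.
Duffy, ``Principal inertia components and applications,'' \emph{IEEE Trans.
Inf. Theory}, vol.~63, 2017, arXiv:1704.00820.

\bibitem{li}
C.~T. Li and A.~El~Gamal, ``Maximal correlation secrecy,'' \emph{IEEE Trans.
Inf. Theory}, vol.~64, 2018, arXiv:1412.5374.

\bibitem{guntuboyina}
A.~Guntuboyina, ``Lower bounds for the minimax risk using $f$-divergences, and
applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

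\bibitem{hotelling}
H.~Hotelling, ``Analysis of a complex of statistical variables into principal
components,'' \emph{J. Educ. Psychol.}, vol.~24, 1933.

\bibitem{devijver}
P.~A. Devijver, ``On a new class of bounds on Bayes risk in multihypothesis
pattern recognition,'' \emph{IEEE Trans. Comput.}, vol.~C-23, 1974.

\bibitem{lai}
T.~L. Lai and H.~Robbins, ``A class of dependent random variables and their
maxima,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~42, 1978.

\bibitem{aven}
T.~Aven, ``Upper (lower) bounds on the mean of the maximum (minimum) of a number
of random variables,'' \emph{J. Appl. Probab.}, vol.~22, 1985.

\bibitem{bertsimas}
D.~Bertsimas, K.~Natarajan, and C.-P. Teo, ``Tight bounds on expected order
statistics,'' \emph{Probab. Engrg. Inform. Sci.}, vol.~20, 2006.

\bibitem{sakai}
Y.~Sakai, ``Generalizations of Fano's inequality for conditional information
measures via majorization theory,'' \emph{Entropy}, vol.~22, 2020,
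arXiv:1801.02876.

\bibitem{erokhin}
V.~Erokhin, ``$\varepsilon$-entropy of a discrete random variable,''
\emph{Theory Probab. Appl.}, vol.~3, 1958.

\bibitem{horn}
R.~A. Horn and C.~R. Johnson, \emph{Matrix Analysis}, 2nd~ed. Cambridge
University Press, 2012.

\end{thebibliography}

\end{document}
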